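# Extremal ranks under incomplete preferences: tight inapproximability and a classification of scoring rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imber and Kimelfeld proved that, under every positional scoring rule, it is NP-hard to compute a candidate's best or worst rank over the completions of a partial profile. We prove a much stronger statement. There is an absolute constant δ > 0 such that, for score vectors other than plurality and veto, it is NP-hard to distinguish a candidate who can win from one who can never reach the top δm of the m candidates. For plurality and veto, the optimal approximation ratio is logarithmic. The reduction works for every fixed target rank and needs neither purity nor a bound on the scores, which settles the open cases of possible top-k and bottom-k membership. We also show that the worst rank is hard to approximate within m^{1−ε} under every rule, and that necessary top-2 membership is coNP-complete under the Dowdall rule.

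## 1. Introduction

### 1.1 Setting

A *score vector* is an integer vector s = (s₁, …, s_m) with s₁ ≥ … ≥ s_m and s₁ > s_m. A *rule* r specifies a score vector for each m ≥ 2, computable in time polynomial in m. Scores may be exponentially large. A rule is *pure* if each vector arises from the previous one by inserting one entry.

An instance consists of a set C of m candidates, n votes that are partial orders on C, a linear tie-breaking order τ, and a candidate c. A *completion* extends every vote to a linear order. A candidate gets s_j points from each vote that places it in position j. A candidate u *beats* c if u has more points than c, or has equally many and precedes c in τ.

The *rank* of c is one plus the number of candidates that beat c. Write **best** and **worst** for its minimum and maximum over all completions. A ρ-approximation algorithm returns a completion of rank at most ρ·best, or at least worst/ρ, respectively. For fixed k ≥ 1 we consider three decision problems:

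- TOP_k: is best ≤ k?
- BOT_k: is worst ≥ m − k + 1?
- OUT_k: is worst > k?

Ranks do not change under positive affine transformations of s. Call s *simple* if it is equivalent to plurality (s₂ = … = s_m) or to veto (s₁ = … = s_{m−1}). Put

H(r) = {m : the vector of r for m candidates is not simple}.

Call H(r) *dense* if, for some integer a, it meets [N, N^a] for all sufficiently large N.

A vector is non-simple exactly when it has at least three values, or has two values that each occur at least twice. Inserting an entry preserves this property. Also, for m ≥ 3, an insertion cannot turn plurality into veto or conversely. Hence **H(r) is cofinite, and so dense, for every pure rule other than plurality and veto.**

### 1.2 Previous results

The main theorem of Imber and Kimelfeld [IK] says that, for every rule, deciding best ≤ k and deciding worst > k are NP-complete when k is part of the input. They also prove the following.

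- TOP_k and BOT_k are in P for plurality and veto.
- TOP_k is NP-complete for every other rule that is *strongly pure* (entries are inserted only at the ends) and has polynomially bounded scores. The same holds for BOT_k for strongly pure rules with a bounded number of score values.
- Deciding best ≤ k is W[2]-hard in k for plurality.
- OUT_k is in P if the scores are polynomially bounded.

They leave the fixed-k classification open even for pure rules, and mark both non-pure cases as unknown.

The case k = 1 is classical. The necessary winner problem is in P for every rule [XC]. The possible winner problem is NP-complete for all pure rules except plurality and veto [XC, BD, BR], and Betzler and Dorn [BD] extend their results to broad classes of non-pure rules. Shorter proofs and refinements appear in [DM, CK]. I know of no later progress on the fixed-k classification, and of no previous study of the approximability of these ranks.

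### 1.3 New results

**Theorem 1 (main theorem).** There is an absolute constant δ > 0 with the following property. Let r be any rule with H(r) dense, and fix k ≥ 1. It is NP-hard to distinguish

best = k from best ≥ k + δ(m − k).

The same holds with m + 1 − worst in place of best. In particular, approximating best within a factor δm is NP-hard.

Every completion is an m-approximation, so this is optimal up to the constant.

The next theorem classifies all rules. Only its last part uses the following hypothesis.

> (★) There are a language Λ ∈ NP and η > 0 such that every algorithm deciding Λ has worst-case time at least 2^{N^η} at all sufficiently large input lengths N.

**Theorem 2.** For every rule r and every fixed k ≥ 1, the problems TOP_k and BOT_k are:

1. in P if H(r) is finite;
2. NP-complete if H(r) is dense;
3. neither in P nor NP-hard in all other cases, assuming (★).

In particular, both are NP-complete for every pure rule other than plurality and veto.

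**Theorem 3.**

1. For simple vectors, best can be approximated within 1 + ln(n+1) in polynomial time.
2. There is an absolute constant β > 0 such that, for every rule, approximating best within β ln(m+n) is NP-hard. For every rule, deciding best ≤ k is W[2]-hard in k.
3. For every rule and every ε > 0, approximating worst within m^{1−ε} is NP-hard.

Parts 2 and 3 hold even if every vote has at most one incomparable pair.

Thus, unless P = NP, the optimal ratio for best is Θ(log n) for plurality and veto, and Θ(m) for every other pure rule.

Finally, the bound on the scores in the algorithm of [IK] for OUT_k cannot be dropped, even for standard rules.

**Theorem 4.** For every fixed k ≥ 2, OUT_k is NP-complete under the Dowdall rule s_j = 1/j (scaled to integers) and under the geometric rule s_j = 2^{m−j}.

All the decision problems above are in NP, since a completion is a certificate.

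## 2. Two tools

**Reversal.** Replace s by the vector s′_j = s₁ − s_{m+1−j}, and reverse τ and every vote. A total score t becomes ns₁ − t, so the final ranking is reversed [IK]. This exchanges best with m + 1 − worst and preserves H(r). It therefore suffices to prove Theorems 1 and 2 for best and TOP_k.

**Calibration.** Let g_i = s_i − s_{i+1} be the *gaps* of s. A *gap sum of length w* is an explicit sum of w terms of the form ±g_i.

Each partial profile we construct has a designated *reference completion*. For any completion, Δ(u) denotes the score of u minus its score in the reference completion.

The following lemma is a version of a standard one [BD, DM, CK]. The number of added votes does not depend on the magnitude of the scores.

**Lemma 5.** Suppose we are given n₀ partial votes with a reference completion, distinct candidates c and d, and a gap sum h(u) for each u ∉ {c,d}. We can add complete votes so that, in every completion, score(d) < score(c) and

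score(u) − score(c) = Δ(u) − Δ(c) − h(u) for all u ∉ {c,d}.

The number of added votes is bounded by a fixed polynomial in m, n₀ and the total length of the gap sums. The construction takes polynomial time.

*Proof.* Let σ = s₁ + … + s_m. The m cyclic shifts of a linear order give every candidate σ points. For u ≠ d, choose an order with u and d in positions i and i+1, in either order. Take its cyclic shifts, and swap u and d in the original order only. This gives a block B(u,i,±) of m votes in which u gets σ ± g_i points, d gets σ ∓ g_i, and everyone else gets σ.

For u ∉ {c,d}, the reference value of score(u) − score(c) is a gap sum of length at most n₀m. Adding one block for each term of this sum and of h(u), with suitable signs, changes that value to −h(u). These blocks affect no other difference with c except that of d. This gives the displayed identity.

Let n₁ be the number of votes so far. In any completion, d leads c by at most n₁(s₁ − s_m). Let g_i be a largest gap. Adding B(u,i,+) for every u ≠ d, including u = c, preserves all differences among the candidates other than d. It lowers d relative to c by m·g_i > s₁ − s_m. Do this n₁ + 1 times. ∎

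We call h(u) the *offset* of u.

A *swap vote on (u,v) at p* has a reference order with u in position p, v in position p+1, and the other candidates placed arbitrarily. Only the pair u, v is left incomparable. Its one other completion transfers g_p points from u to v.

## 3. Proof of Theorem 1

The reduction draws on familiar devices: a candidate sliding along a chain [XC], swap votes for the clauses of a bounded-occurrence formula [DM], and the choice between one large load and two small ones from graph balancing [EKS]. We arrange them to work for every non-simple vector, with linearly many candidates. Moreover, letting one candidate beat c will excuse at most four violated clauses.

### 3.1 The source problem

We use a standard form of the PCP theorem.

**Lemma 6.** There is γ ∈ (0,1) for which the following is NP-hard. Given a CNF formula ψ with L clauses and at most L variables, in which each literal occurs at most twice, distinguish these cases:

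- (Yes) ψ is satisfiable.
- (No) Every assignment violates at least γL clauses.

*Proof.* Consider formulas with exactly three literals per clause and exactly five occurrences per variable. Feige [F] shows that, for some ε > 0, it is NP-hard to distinguish satisfiable formulas of this kind from those in which every assignment violates at least an ε fraction of the clauses.

Take such a formula φ with q clauses. Replace the five occurrences of each variable by new variables v₁, …, v₅, and add the implications v₁→v₂, …, v₅→v₁. The result ψ has 3q variables and 4q clauses, and each literal occurs at most twice. If φ is satisfiable, so is ψ.

Suppose an assignment violates w clauses of ψ. Give each original variable the value of its first copy. A violated clause of φ either is violated in ψ or contains a variable whose copies disagree. Each such variable has a violated implication and occurs in five clauses. So at most 5w clauses of φ are violated, and we may take γ = ε/20. ∎

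Put δ = γ/48.

**Proposition 7.** Suppose we are given ψ as in Lemma 6, an integer k ≥ 1, a non-simple vector s of length m ≥ 6L + k + 1, and a set of m candidates with any choice of c and τ. In polynomial time we can construct a partial profile with best = k in the Yes case and best ≥ k + δ(m − k) in the No case.

This implies Theorem 1. When H(r) is dense, testing successive lengths finds an m ∈ H(r) with m ≥ 6L + k + 1 that is polynomial in L. For the approximation statement, take k = 1 and note that 1 + δ(m−1) > δm.

### 3.2 Construction

Let Ψ consist of t = ⌊(m−k−1)/(6L)⌋ ≥ 1 copies of ψ on disjoint sets of variables. Since 12tL ≥ 6(t+1)L ≥ m − k, we have

tL ≥ (m − k)/12. (1)

Number the occurrences of each literal by o ∈ {1,2}. The *active* candidates are:

- a candidate y_v for each variable v of Ψ;
- a candidate y_K for each clause K of Ψ;
- *literal candidates* x_ℓ¹ and x_ℓ² for each literal ℓ.

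In Case A below, x_ℓ¹ and x_ℓ² are two names for a single candidate x_ℓ. In Case B they are distinct.

There are at most 6tL active candidates. This leaves room for c, a candidate d, and k − 1 *leaders*. Any remaining candidates are *fillers*.

For each variable v and each ℓ ∈ {v, ¬v} we create a *variable vote* A_ℓ. Its form depends on s, as do a position p and positive numbers μ = g_p and W. In both cases, the candidates outside the stated window of positions are fixed in arbitrary positions.

**Case A: s has at least three values.** Choose two consecutive nonzero gaps a = g_i and b = g_j, with i < j. Thus

s_i > s_{i+1} = … = s_j > s_{j+1}.

Put μ = min(a,b) and W = a + b, and choose p ∈ {i,j} with g_p = μ. Positions i, …, j+1 of the reference order of A_ℓ hold

y_v, z₁, …, z_{j−i−1}, d, x_ℓ,

where the z's are arbitrary other candidates, possibly including c. Within this window, x_ℓ is incomparable to the others, which keep their relative order.

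The z's always stay within positions i+1, …, j, so their scores never change. The possible outcomes are:

| Position of x_ℓ | Score changes |
|---|---|
| j+1 | none |
| i+1, …, j | x_ℓ gains b; d loses b |
| i | x_ℓ gains a+b; y_v loses a; d loses b |

**Case B: s has two values.** Let μ = g_p be the only nonzero gap, and put W = μ. Since s is not simple, 2 ≤ p ≤ m−2. Positions p−1, …, p+2 of the reference order of A_ℓ hold

y_v, d, x_ℓ¹, x_ℓ².

Within this window keep only the comparisons y_v ≻ d and x_ℓ¹ ≻ x_ℓ². The possible outcomes are:

| Candidates in positions p−1, p | Score changes |
|---|---|
| y_v and d | none |
| y_v and x_ℓ¹ | x_ℓ¹ gains μ; d loses μ |
| x_ℓ¹ and x_ℓ² | x_ℓ¹ and x_ℓ² each gain μ; y_v and d each lose μ |

**Clause votes.** In both cases, if occurrence o of ℓ lies in clause K, create a swap vote on (y_K, x_ℓ^o) at p.

Say that a variable vote or clause vote *fires* if its y-candidate loses points. The construction has four properties.

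- **(P1)** A vote changes only the scores of d, its own y-candidate and its own literal candidates. The y-candidates never gain, and the literal candidates never lose.
- **(P2)** If A_ℓ fires, then y_v loses at least μ and each literal candidate of ℓ gains exactly W from this vote.
- **(P3)** If a clause vote fires, then its y-candidate loses μ and its literal candidate gains μ.
- **(P4)** A literal candidate gains at most W from all clause votes together.

For (P4), the gain is at most 2μ ≤ a + b in Case A, and at most μ in Case B.

**Offsets.** Assign *budgets* as follows:

- κ(u) = −μ for y-candidates and leaders;
- κ(u) = W for literal candidates;
- κ(u) = 0 for fillers.

Apply Lemma 5 with h(u) = κ(u) + μ if u precedes c in τ, and h(u) = κ(u) otherwise. Each offset is a gap sum of length at most three. By (P1), Δ(c) = 0. Hence, for u ∉ {c,d},

- if Δ(u) ≤ κ(u), then u does not beat c;
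- if Δ(u) ≥ κ(u) + μ, then u beats c.

Leaders and fillers have Δ = 0. So the k − 1 leaders always beat c, while the fillers and d never do.

### 3.3 The Yes case

Take a satisfying assignment of Ψ. Fire A_ℓ for every false literal ℓ, and fire all clause votes of true literals. Use the reference order in every other vote.

Every y-candidate loses at least μ. By (P2) and (P4), every literal candidate gains at most W. So only the leaders beat c, and best = k.

### 3.4 The No case

Take any completion, and let D be the set of active candidates that beat c. Define an assignment as follows. If at least one of A_v and A_{¬v} fires, choose one that fires and make its literal false. Otherwise set v arbitrarily.

Let K be a violated clause. We charge K to a member of D.

1. If no clause vote of K fires, then Δ(y_K) = 0, so y_K ∈ D. Charge K to y_K.
2. Otherwise the clause vote of some occurrence o of a literal ℓ in K fires. The literal ℓ is false, because K is violated. Let v be its variable.
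   - If neither variable vote of v fires, then Δ(y_v) = 0, so y_v ∈ D. Charge K to y_v.
   - Otherwise A_ℓ fires, by the definition of the assignment. Then (P1)–(P3) give Δ(x_ℓ^o) ≥ W + μ, so x_ℓ^o ∈ D. Charge K to x_ℓ^o.

Each variable occurs in at most four clauses, so no candidate is charged more than four times. At least γtL clauses are violated. By (1),

|D| ≥ γtL/4 ≥ δ(m − k).

The rank of c is k + |D|. This proves Proposition 7 and Theorem 1. ∎

## 4. Proof of Theorem 2

Part 2 follows from Theorem 1. For the other parts we use two algorithms for TOP_k.

- On simple vectors, use the polynomial-time algorithm of [IK].
- On any vector, process the votes one at a time. Maintain all achievable m × m matrices that count how often each candidate takes each position. The final matrices determine all achievable ranks. The running time is (n+1)^{O(m²)}·m! times a polynomial in the input size.

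If H(r) is finite, the second algorithm is needed only for bounded m. This proves part 1.

For part 3, let H = H(r) be infinite and not dense, and take Λ and η from (★).

*Suppose TOP_k is in P.* By Lemma 6 and Proposition 7, there is a strictly increasing polynomial π with the following property. Given any m ∈ H with m ≥ π(N), inputs to Λ of length N reduce to TOP_k in time polynomial in m.

To decide Λ, look for m ∈ H in [π(N), π(N+1)). If there is one, apply the reduction and solve the resulting instance. Otherwise use exhaustive search. Since H is infinite, this takes polynomial time at infinitely many lengths, contradicting (★).

*Suppose TOP_k is NP-hard.* Then Λ reduces to it in time N^b, for some integer b and all large N. Fix an integer u > 2/η. Since H is not dense, it misses [M, M^{ub}] for infinitely many M.

At length N = M^u, every instance produced by the reduction has at most N^b = M^{ub} candidates and votes. So it has either a simple vector or fewer than M = N^{1/u} candidates. The two algorithms then decide Λ in time 2^{O(N^{2/u} log N)} at these infinitely many lengths. This again contradicts (★). ∎

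The third case does occur. An example is the rule that uses Borda when m is a tower of twos, and plurality otherwise.

## 5. Proof of Theorem 3

### 5.1 The approximation algorithm

We use Wolsey's theorem [W]. Let f be a monotone, submodular, integer-valued function on the subsets of X, with f(∅) = 0 and f({x}) ≤ q for all x, where q ≥ 1. The greedy algorithm finds a set D with f(D) = f(X) whose size is at most 1 + ln q times the minimum.

Let X = C∖{c}. Call D ⊆ X *sufficient* if, in some completion, every candidate that beats c lies in D. The minimum size of a sufficient set is best − 1.

We construct a polynomial-time computable f, with q = n + 1, such that D is sufficient exactly when f(D) = f(X). The construction builds on the flow formulations in [BD]. It uses a bipartite graph between *slots* and votes. For a set Z of slots, let ν(Z) be the size of a maximum matching of Z into the votes. This is the rank function of a transversal matroid, so it is monotone and submodular.

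Put e(x) = 1 if x precedes c in τ, and e(x) = 0 otherwise.

**Plurality.** A vote can give its point to any of its maximal candidates. Moving a point to c never makes a new candidate beat c. So put c first wherever possible. Let t be its score, and let R be the set of remaining votes.

A candidate x fails to beat c exactly when it gets at most t − e(x) points. The members of F = {x : t − e(x) < 0} always beat c.

Give each x ∈ X a set of max(t − e(x), 0) ordinary slots and n extra slots. All are adjacent to the votes of R in which x is maximal. Let Z(D) consist of all ordinary slots together with the extra slots of D ∪ F. Then D is sufficient exactly when F ⊆ D and ν(Z(D)) = |R|. The function

f(D) = |D ∩ F| + ν(Z(D)) − ν(Z(∅))

therefore has all the required properties.

**Veto.** A vote can veto any of its minimal candidates. Moving a veto away from c never makes a new candidate beat c. So veto c only in the t votes where this is forced, and let R be the set of remaining votes.

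A candidate x fails to beat c exactly when it gets at least t + e(x) vetoes. Give x that many slots, adjacent to the votes of R in which x is minimal. Let E(D) be the set of slots of the members of D. Then D is sufficient exactly when all of E(X∖D) can be matched. Unmatched votes of R may veto any minimal candidate other than c. Put

f(D) = |E(D)| + ν(E(X∖D)) − ν(E(X)).

This function is submodular, since complementing the argument preserves submodularity. It is monotone, since deleting one slot lowers ν by at most one. Also f(∅) = 0 and f({x}) ≤ n + 1. Finally,

f(X) − f(D) = |E(X∖D)| − ν(E(X∖D)),

which vanishes exactly when D is sufficient.

In both cases, a matching for the greedy set gives a completion of rank at most 1 + (1 + ln(n+1))(best − 1). This proves part 1.

### 5.2 Hardness of the best rank for every rule

Take a Set Cover instance (U, 𝒮) with optimum opt ≥ 1. Use the candidates U ∪ 𝒮 ∪ {c,d}, with c first in τ. Choose any nonzero gap μ = g_p.

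For each S ∈ 𝒮 and e ∈ S, create a swap vote on (e,S) at p. Apply Lemma 5 with h(e) = −μ and h(S) = 0. Then a set beats c exactly when at least one of its votes is swapped. An element beats c exactly when none of its votes is swapped.

Swapping the votes of an optimal cover gives rank at most 1 + opt. Conversely, given a completion, take the sets that beat c, and add one covering set for each element that beats c. This is a cover of size at most the rank minus one. Hence best = 1 + opt, and a ρ-approximation for best gives a 2ρ-approximation for Set Cover.

Set Cover is W[2]-hard in the solution size [DF]. It is also NP-hard to approximate within β′ ln(|U| + |𝒮|) for some constant β′ > 0 [RS, DS]. By Lemma 5, m + n is bounded by a polynomial in |U| + |𝒮| that does not depend on the rule. Part 2 follows.

### 5.3 Hardness of the worst rank for every rule

This is the independent-set reduction of [IK], with Lemma 5 removing its restriction to regular graphs.

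Given a graph G on a nonempty vertex set V, use the candidates V ∪ {c,d}, with c last in τ. Choose a nonzero gap μ = g_p. For each edge create a swap vote on its endpoints at p. Apply Lemma 5 with h(v) equal to μ times the number of these votes in which v is the lower endpoint in the reference order.

Then v beats c exactly when v is the upper endpoint in the votes of all its edges. So the candidates that beat c form an independent set, and all members of any independent set can beat c simultaneously. Thus worst = 1 + α(G), where α is the independence number.

A completion of rank j yields an independent set of size max(1, j−1) ≥ j/2. So a ρ-approximation for worst gives a 2ρ-approximation for α(G). For every ε > 0, approximating α(G) within |V|^{1−ε} is NP-hard [Z]. Since m = |V| + 2, part 3 follows. ∎

## 6. Proof of Theorem 4

Scaling affects neither ranks nor Lemma 5, so we use the rational Dowdall scores directly.

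### 6.1 Encoding a subset sum

Fix distinct candidates x, y, c, d, and put c last in τ. For positions i < j ≤ min(2i, m−1), define a *contest vote of weight s_i − s_j* as follows.

Choose j − 2 candidates other than x, y, c. Write this set as U_x ∪ U_y with |U_x| = |U_y| = i − 1. This is possible because i − 1 ≤ j − 2 ≤ 2i − 2. Require every member of U_x to precede x, and every member of U_y to precede y. Place these j candidates above all the others, which are linearly ordered with c last.

In every completion, one of x and y takes position j, and the other takes a position no better than i. Either of them can take position i. So the vote gives each of them s_j points, and gives one of them a *bonus* of at most its weight. The full weight can go to either. In the reference completion it goes to y.

Take n₀ contest votes of total weight Ω, and a gap sum θ. Put Γ = (n₀+1)(s₁ − s_m). Apply Lemma 5 with these offsets:

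- h(x) = θ and h(y) = −θ;
- h(u) = −Γ for k − 2 further candidates;
- h(u) = Γ for all remaining u ∉ {c,d}.

Apart from x and y, exactly k − 2 candidates beat c in every completion. Candidate x beats c exactly when its total bonus is at least θ. Candidate y beats c exactly when its total bonus is at least Ω − θ. It follows that

worst > k ⇔ some set of contest votes has total weight exactly θ. (2)

For the forward direction, take the votes in which y has position j. Their weight is at least θ, and the weight of the other votes is at least Ω − θ, so equality holds. For the converse, give the full bonuses of the chosen votes to x and the rest to y.

### 6.2 Choosing the weights

We reduce from Exact Cover by 4-Sets. This problem is NP-hard by a reduction from Exact Cover by 3-Sets [GJ]: given 3q elements, add q new ones, and extend every triple by one new element in all q ways.

Let the universe have 4q elements, and let there be M ≥ q sets. Put R = M + 4q + 1. We choose a polynomially bounded m ≥ k + 2 and entries β₁ > … > β_R of the score vector with two properties.

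- **(i)** For t < u, both β_t − β_u and 4β_t − 4β_u are weights of contest votes.
- **(ii)** If Σ λ_t β_t = 0 with integers |λ_t| ≤ 4M, then every λ_t is zero.

*Geometric rule.* Take the least b with 2^b > 4M. Put β_t = 2^{b(R+1−t)} and m = 2(bR+2) + k. All the numbers β_t and 4β_t occur at positions in [m/2, m−1], which gives (i). In a relation as in (ii), the last nonzero coefficient would be divisible by 2^b. This is impossible.

*Dowdall rule.* By the prime number theorem, there is a polynomially bounded N ≥ 4M with primes N < p₁ < … < p_R ≤ 2N. They can be found by direct search. Put β_t = 1/(4p_t) and m = 8N + k. The position pairs (4p_t, 4p_u) and (p_t, p_u) give (i). Clearing denominators in a relation as in (ii) shows that p_t divides λ_t, so λ_t = 0.

Rename the numbers, in decreasing order, as β_S for the sets S, then β_e for the elements e, and finally β₀. For each set S create five contest votes:

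- four *element votes*, of weights β_S − β_e for e ∈ S;
- one *skip vote*, of weight 4β_S − 4β₀.

Put

θ = 4 Σ_S β_S − Σ_e β_e − 4(M − q)β₀.

Both rules satisfy s₂ = g₁. Hence s_j = g₁ − (g₂ + … + g_{j−1}) for j ≥ 2, and θ is a gap sum of polynomial length.

Subtract θ from the total weight of any selection of votes. In the resulting expression, every coefficient has absolute value at most 4M. By (ii), the selection has weight θ exactly when all of the following hold.

- For each S, it contains either all four element votes and not the skip vote, or only the skip vote.
- For each element e, it contains exactly one element vote involving e.
- It contains exactly M − q skip votes.

Such selections correspond precisely to exact covers. By (2), this proves Theorem 4. ∎

## 7. What remains open

The bounds for best are tight up to constant factors, and I have not optimized δ or β. The bound for worst is tight up to a factor m^ε. Theorem 4 gives two natural hard cases of OUT_k, but it does not classify that problem for all rules with superpolynomial scores.
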